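\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\ul}{\underline}
\newcommand{\spin}{\mathbf{spin}}
\newcommand{\OSp}{\mathbf{OSp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
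\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}

\title[Derived specialization to orthosymplectic supergroups]{Derived specialization of spinor representations to orthosymplectic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden constructed a category of infinite rank spinor representations and calculated the derived specializations of its simple objects to the pin and metaplectic groups. We calculate them for $\OSp(m|2n)$, for all $m$ and $n$. They can be non-zero in arbitrarily many degrees, but their direct sum is always multiplicity-free. We give a modification rule for the composition factors in each degree, and we determine all submodules. The case $m=1$ corrects the odd oscillator case of the original result.
\end{abstract}

\maketitle
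\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper builds on the work of Sam and Snowden \cite{SS}, whose setting is as follows. They define a category $\Rep^{\spin}$ of spinor representations of $\mathfrak{so}(2\infty+1)$, with simple objects $\Delta_\lambda$ indexed by partitions. Any Clifford module gives a left-exact specialization functor $\Gamma$ out of this category. For the spinor module of an orthogonal space or the oscillator module of a symplectic space, they show that $\rR^i\Gamma(\Delta_\lambda)$ is non-zero for at most one $i$, that it is then simple, and that a modification rule computes it. This is the spinor counterpart of \cite{SSW}.

The natural range of the construction is larger. There is a specialization functor for each orthosymplectic superspace $V=\bC^{m|2n}$, and \cite{SS} considers only $n=0$ and $m\le1$. These are exactly the cases in which the target category is semisimple. In the other cases the answer is not a single simple object, and the Euler characteristic no longer gives it directly.

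Our aim is to calculate $\rR^i\Gamma(\Delta_\lambda)$ with no restriction on $m$, $n$, $\lambda$ or $i$. We first classify the simple objects of the target and find their highest weights (Theorems~\ref{thm:proj} and~\ref{thm:hw}). They are indexed by certain cup diagrams. The main result, Theorem~\ref{thm:main}, says that a simple object occurs at most once in $\bigoplus_i\rR^i\Gamma(\Delta_\lambda)$. It occurs precisely when $\lambda$ is compatible with its cups, and the degree is the length of the signed permutation that remains when the cups are erased. Theorem~\ref{thm:sub} then gives the whole lattice of submodules. When there are no cups and $n=0$ or $m=0$, we recover the rule of \cite{SS}. For $m=1$ we find a rule of type D, which disagrees with the one stated there; Remark~\ref{rmk:odd} gives a direct counterexample to the latter.

The argument in \cite{SS} uses the geometry of Grassmannians. We instead use translation functors to remove cups one at a time, and finish as in Demazure's proof of Bott's theorem \cite{Dem}. The main outside inputs are the first fundamental theorem for $\OSp(m|2n)$ and the decomposition numbers of a parabolic category $\mathcal O$ of type B.

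Several ideas come from the finite-dimensional theory of supergroups. The construction of projectives from typical ones along a cup diagram is due to Brundan--Stroppel \cite{BS} and Gruson--Serganova \cite{GS}; see also \cite{ES2}. Dotted cup diagrams come from \cite{LS,ES}, and an equivalent calculus appears in \cite{CD}. Theorem~\ref{thm:proj} is modeled on the work of Comes and Heidersdorf \cite{CH} on Deligne's category. Diagram categories and algebras containing the spinor representation are studied in \cite{La,MS}, and the passage from diagram categories to category $\mathcal O$ is outlined in \cite{SS2}. For spinor--oscillator modules, Coulembier \cite{Co} analyzed a class of tensor products, including some non-semisimple ones. Cheng, Kwon and Wang \cite{CKW} computed the Kostant homology of modules that are Howe dual to classical groups, and Kapranov and Serganova \cite{KS} recently resolved the spinor--oscillator module itself by parabolic Verma modules. We know of no earlier calculation of $\rR^i\Gamma(\Delta_\lambda)$ for $m\ge2$ and $n\ge1$.

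\subsection{Background and notation}\label{ss:back}

The ground field is $\bC$. We fix a superspace $V$ of dimension $(m|2n)$ with a non-degenerate even supersymmetric form $\omega$, and put
\[
k=\lfloor m/2\rfloor,\qquad t=m-2n,\qquad G=\OSp(V),\qquad \fg=\mathfrak{osp}(V).
\]
We write $\lambda^\dagger$ for the transpose of $\lambda$, and call $\lambda$ a {\bf hook partition} if $\lambda_{k+1}\le n$.

Let $\bV$ and $\Delta$ be the standard and spinor representations of $\mathfrak{so}(2\infty+1)$. We use the following results from \cite[\S\S2.2, 2.3, 4.3]{SS}. The objects $\bV^{\otimes r}\otimes\Delta$ are injective in $\Rep^{\spin}$. They form a full subcategory $\fD$, the downwards spin category, which is generated by permutations and by the contraction $\bV\otimes\Delta\to\Delta$. The space $\Hom(\Delta_\lambda,\bV^{\otimes r}\otimes\Delta)$ is the Specht module $\mathbf M_\lambda$ if $r=|\lambda|$ and is zero otherwise. We have $[\bS_\lambda\bV\otimes\Delta]=\sum_{\alpha,\beta}c^\lambda_{\alpha,\beta}[\Delta_\beta]$. Finally, $\Delta_\lambda$ has an injective resolution with terms
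\begin{equation}\label{eq:res}
\mathbf F(\lambda)^i=\bigoplus_{\mu=\mu^\dagger,\ |\mu|+\operatorname{rank}(\mu)=2i}\bS_{\lambda/\mu}\bV\otimes\Delta .
\end{equation}

\section{Clifford modules}

\subsection{Basic definitions}

Representations of $G$ are rational, with parity given by $(1,-1)\in\mathbf O(m)\times\mathbf{Sp}(2n)$. The finite-dimensional ones have enough projectives, and each projective is a summand of a sum of tensor powers of $V$ (see \cite{CH,ES2}). We write $\det$ for the character of $G$ that extends the determinant of $\mathbf O(m)$.

Let $A=\Cl(V)$ be generated by $V$, with relations $vw+(-1)^{|v||w|}wv=\omega(v,w)$. As a representation, $A\cong\bigwedge^\bullet V$. Let $\cC$ be the category of finitely generated $G$-equivariant right $A$-modules. Left multiplication $V\otimes A\to A$ and the universal property in \cite[\S2.4]{SS} give the {\bf specialization functor}
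\[
\Gamma\colon\Rep^{\spin}\to\cC,\qquad \Gamma(\bV^{\otimes r}\otimes\Delta)=V^{\otimes r}\otimes A .
\]
Concretely, $\rR^i\Gamma(\Delta_\lambda)$ is the cohomology of \eqref{eq:res} with $V$ and $A$ in place of $\bV$ and $\Delta$.

\begin{lemma}\label{lem:gen}
Every non-zero $M\in\cC$ has finite length, and is a projective generator of the category of $A$-modules.
\end{lemma}

\begin{proof}
Let $\cW\subset A$ be the Weyl algebra of the odd part $V_1$. The characteristic variety of a non-zero finitely generated $\mathbf{Sp}(V_1)$-equivariant $\cW$-module is $\mathbf{Sp}(V_1)$-stable, so by Bernstein's inequality it is all of $V_1$. Thus such a module has positive rank, and so $M$ has finite length. For $i>0$ the equivariant module $\Ext^i_{\cW}(M,\cW)$ has characteristic variety of positive codimension, so it vanishes. Hence $M$ is projective over $\cW$. Since $A$ is a crossed product of $\cW$ with $(\bZ/2)^m$, it is also projective over $A$.

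The trace ideal of $M$ is non-zero and $G$-stable. As $-1\in G$, it is graded by word length modulo $2$. Signed commutators with elements of $V$ act on $\operatorname{gr}A=\bigwedge^\bullet V$ as contractions, so the ideal contains $1$.
\end{proof}

Write $V=W\oplus W^*\oplus\bC^{m-2k}$, with $W$ and $W^*$ isotropic of dimension $(k|n)$. The {\bf spinor--oscillator module} is the left $A$-module $S=\bigwedge^\bullet W^*$. It is a $\fg$-module through $\fg=\bigwedge^2V\subset A$. By Lemma~\ref{lem:gen}, $M\mapsto M\otimes_AS$ is an exact faithful functor from $\cC$ to $\fg$-modules. Its composite with $\Gamma$ sends $\bV^{\otimes r}\otimes\Delta$ to $V^{\otimes r}\otimes S$, so our results also apply to specialization with values in $\fg$-modules. The point of using $\cC$ is that it keeps the two halves of $S$ together when $m$ is even, as is the convention in \cite{SS}. We do not decompose simple objects further into such pieces.

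Give $W$ degree $1$ and $W^*$ degree $-1$. The subalgebra $\mathfrak{gl}(W)$ acts on $S^0=\bC$ by half the supertrace, which we denote by $\delta$. The action of $\mathrm{id}_W\in\mathfrak{gl}(W)$ grades each $M\otimes_AS$, and we normalize the grading so that $S^0$ has degree $0$. Comparing the terms of \eqref{eq:res} gives the following.

\begin{lemma}\label{lem:top}
The module $\bigoplus_i\rR^i\Gamma(\Delta_\lambda)\otimes_AS$ lives in degrees $\le|\lambda|$. Its piece of degree $|\lambda|$ is $\bS_\lambda W\otimes\bC_\delta$, and lies in $\rR^0$.
\end{lemma}

By \cite{BR}, $\bS_\lambda W$ is irreducible if $\lambda$ is a hook partition and is zero otherwise.

\subsection{Diagram category}

Let $X$ be the generating object of Deligne's category $\ul{\Rep}(\mathbf O_t)$ \cite{De}, and let $\Cl(X)\cong\bigoplus_j\bigwedge^jX$ be its Clifford algebra. Let $\cB$ be the additive Karoubi envelope of the category of free right modules $[r]=X^{\otimes r}\otimes\Cl(X)$. The space
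\[
\Hom([r],[s])=\textstyle\bigoplus_j\Hom(X^{\otimes r},X^{\otimes s}\otimes\bigwedge^jX)
\]
has a basis indexed by the partial matchings on $r+s$ vertices, and composition is polynomial in $t$. There is a functor $F\colon\cB\to\cC$ with $F([r])=V^{\otimes r}\otimes A$. The first fundamental theorem \cite{DLZ} says that Brauer diagrams span the $G$-maps between tensor powers of $V$, so $F$ is full. For $V=\bC^N$ it is injective on any given $\Hom$ space once $N\gg0$.

The category $\fD$ is a subcategory of $\cB$. Duality of modules gives an anti-involution of $\cB$, which takes $\fD$ to a subcategory $\fU$. Composition is an isomorphism
\[
\textstyle\bigoplus_p\fU([p],[s])\otimes_{S_p}\fD([r],[p])\to\Hom([r],[s]),
\]
as one sees by filtering by the number of unmatched vertices. So $\cB$ is triangular in the sense of \cite{SS2}, and we may use the highest weight theory of \cite[\S4]{SS2} (see also \cite{BS2}), which gives the following.

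A $\cB$-module is a linear functor from $\cB$ to vector spaces. The standard module $M(\lambda)=\cB\otimes_\fD\mathbf M_\lambda$ has a unique simple quotient $L(\lambda)$, and $\End M(\lambda)=\bC$. The projective cover of $L(\nu)$ is $P(\nu)=\Hom(T_\nu,-)$, and the $T_\nu$ are the indecomposable objects of $\cB$. The module $P(\nu)$ has a filtration by standard modules, consisting of $M(\nu)$ and some $M(\lambda)$ with $|\lambda|<|\nu|$, and $(P(\nu):M(\lambda))=[M(\lambda):L(\nu)]$. In particular, a finitely generated projective is determined by its standard factors, and any standard filtration can be arranged to have the smaller partitions as submodules.

Since $F$ is full, each $F(T_\nu)$ is zero or indecomposable, and the non-zero ones are pairwise non-isomorphic. If $Q$ is a projective $G$-module then $Q\otimes A$ is projective in $\cC$. Thus $\cC$ has enough projectives, and each indecomposable one is some $F(T_\nu)$.

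The functor $\Theta=X\otimes-$ on $\cB$ is self-adjoint. It extends to an exact functor on modules by $(\Theta M)(T)=M(\Theta T)$. The Lie algebra $\bigwedge^2X$ acts on $[r]$, naturally on $X^{\otimes r}$ and by left multiplication on $\Cl(X)$, and this action commutes with all morphisms. Its Casimir element specializes to that of $\fg$.

\begin{lemma}\label{lem:std}
Let $C_\lambda$ be the complex \eqref{eq:res}, regarded as a complex in $\cB$.
\begin{enumerate}[\rm (a)]
\item $\Hom(C_\lambda,-)$ is a projective resolution of $M(\lambda)$.
\item $\Theta M(\lambda)$ has a standard filtration. Its factors are $M(\lambda)$ and the $M(\mu)$ with $\mu$ differing from $\lambda$ by one box, each occurring once.
\item The Casimir element acts on $M(\lambda)$ by $c_\lambda=c_\emptyset+\sum_{(i,j)\in\lambda}(t+2j-2i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\in\Rep^{\spin}$, induce the $\fD$-module $[r]\mapsto\Hom(N,\bV^{\otimes r}\otimes\Delta)$ to $\cB$. This is exact in $N$, takes injectives to the corresponding projectives, and takes $\Delta_\lambda$ to $M(\lambda)$. This proves (a), and shows that $\Theta M(\lambda)$ is the image of $\bV\otimes\Delta_\lambda$. Identify $[\Delta_\beta]$ with the Schur function $s_\beta$ and put $\Xi=\sum_\alpha s_\alpha$, so that $[\bS_\lambda\bV\otimes\Delta]=\Xi^\perp s_\lambda$. Pieri's rule gives $s_1^\perp\Xi=(1+s_1)\Xi$, and so $\Xi^\perp s_1=(s_1+1+s_1^\perp)\Xi^\perp$. This proves (b). The scalar in (c) is polynomial in $t$. For $t=N\gg0$ it is the Casimir eigenvalue of $\mathfrak{so}(N)$ on the highest weight $\lambda+\delta$, which is as stated.
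\end{proof}

If $M$ has a finite standard filtration, it is resolved by $\Hom(C,-)$ for a bounded complex $C$ in $\cB$, and we put $H^i(M)=H^i(F(C))$. This is a contravariant $\delta$-functor with values in $\cC$. We have $H^\bullet(P(\nu))=F(T_\nu)$, placed in degree $0$, and
\[
H^i_\lambda:=H^i(M(\lambda))=\rR^i\Gamma(\Delta_\lambda).
\]

\section{Derived specialization}

\subsection{Modification rule}

For a partition $\lambda$, put
\[
y_j=\tfrac{t-1}2+j-\lambda_j^\dagger,\qquad Y_\lambda=\{y_1<y_2<\cdots\}.
\]
The {\bf vertices} are $0$ and the positive elements of $\frac{t-1}2+\bZ$. Label a positive vertex $p$ by $\vee$, $\wedge$, $\times$ or $\circ$ according as $Y_\lambda\cap\{p,-p\}$ is $\{p\}$, $\{-p\}$, $\{p,-p\}$ or empty. Label $0$ by $\times$ if $0\in Y_\lambda$. Otherwise label it by $\vee$ or $\wedge$ so that the total number of $\wedge$'s is even. Almost all labels are $\vee$, and
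\[
\#\circ-\#\times=k-n .
\]
Every such labeling comes from a unique partition, with which we identify it. The positions of the $\circ$'s and $\times$'s form the {\bf core}, and the other vertices are {\bf free}. Two partitions lie in the same {\bf block} if they have the same core and their numbers of $\wedge$'s have the same parity.

The {\bf cup diagram} $\ul\nu$ is drawn on the free vertices of $\nu$, following \cite{ES}. Repeatedly join a $\vee$ to a $\wedge$ on its right by an undotted cup, whenever all free vertices between them are already joined. Join the remaining $\wedge$'s in consecutive pairs, from the left, by dotted cups. Attach a ray to each free vertex that is left, and dot it if the label is $\wedge$. Apart from the parity condition at $0$, the diagrams that arise are the non-crossing ones with finitely many cups in which no dot lies inside a cup or to the right of a ray. Put
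\[
\kappa(\nu)=\#\circ+\#\{\text{cups of }\ul\nu\},\qquad\Lambda=\{\nu\mid\kappa(\nu)=k\}.
\]
So $\nu\in\Lambda$ if and only if $\ul\nu$ has $d(\nu):=n-\#\times$ cups.

\begin{definition}
Suppose $\lambda$ lies in the block of $\nu$, has opposite labels at the ends of each undotted cup of $\ul\nu$, and has equal labels at the ends of each dotted cup. Number the rays of $\ul\nu$ by $0,1,2,\dots$ from the left, and let $j_\nu(\lambda)$ be the sum of the numbers of the rays at which $\lambda$ has a $\wedge$. For all other $\lambda$, put $j_\nu(\lambda)=\infty$. We say that $\lambda$ {\bf orients} $\ul\nu$ if $j_\nu(\lambda)=0$.
\end{definition}

The partitions orienting $\ul\nu$ are obtained from $\nu$ by reversing both labels on some of the cups. Each reversal decreases the size. A {\bf flip} changes the first free label. Its only effect on a cup diagram is to add or remove the dot on the first arc, and flipping both $\lambda$ and $\nu$ does not change $j_\nu(\lambda)$.

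We need two more operations. If $\mu$ has $w$ labels $\wedge$ at positive vertices, then $Y_\mu$ has $w+\#\times$ elements $\le0$. So $\mu$ is a hook partition if and only if $w\le d(\mu)$. In this case, join each of these $\wedge$'s to a $\vee$ on its right, as one matches brackets, and then join the first $2(d(\mu)-w)$ remaining free vertices in consecutive pairs. Reversing the labels on all these cups gives a partition $\hat\mu$ whose diagram has exactly these cups. The map $\mu\mapsto\hat\mu$ is a bijection from the hook partitions to the $\nu\in\Lambda$ with no dotted ray at a positive vertex.

For $\nu\in\Lambda$, let $\nu^*=\nu$ if the first ray is at $0$. Otherwise, obtain $\nu^*$ by changing the label at the first ray, and also the label at $0$ if $0$ is free. This changes only dots. Each element of $\Lambda$ is $\hat\mu$ or $\hat\mu^*$ for a unique hook partition $\mu$.

\subsection{Composition factors and submodules}

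\begin{theorem}\label{thm:proj}
We have $F(T_\nu)=0$ if and only if $\kappa(\nu)>k$. The indecomposable projectives of $\cC$ are the objects $P_\nu=F(T_\nu)$ with $\nu\in\Lambda$.
\end{theorem}

Let $L_\nu$ be the simple quotient of $P_\nu$. These are the simple objects of $\cC$.

\begin{theorem}\label{thm:hw}
\begin{enumerate}[\rm (a)]
\item For a hook partition $\mu$, the top degree piece of $L_{\hat\mu}\otimes_AS$ is $\bS_\mu W\otimes\bC_\delta$.
\item We have $L_{\nu^*}\cong\det\otimes L_\nu$ for all $\nu\in\Lambda$.
\end{enumerate}
\end{theorem}

Thus $L_{\hat\mu}$ plays the role of the representation $V_{\mu+\delta}$ of \cite{SS}. Here is our main result.

\begin{theorem}\label{thm:main}
For all $m$, $n$ and $\lambda$, and all $\nu\in\Lambda$, we have
\[
[\rR^i\Gamma(\Delta_\lambda):L_\nu]=\begin{cases}1&\text{if }i=j_\nu(\lambda),\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

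Fix $\lambda$ and $i$. For composition factors $L_\nu$ and $L_{\nu'}$ of $\rR^i\Gamma(\Delta_\lambda)$, write $\nu'\preceq\nu$ if every submodule with $L_\nu$ as a factor also has $L_{\nu'}$ as a factor. Since the module is multiplicity-free, its submodules correspond bijectively to the lower sets of this partial order.

Let $a(\nu)$ be the number of cups of $\ul\nu$ whose right end is labeled $\wedge$ in $\lambda$. Glue $\ul\nu$ to the mirror image of $\ul{\nu'}$, ignoring dots. Put $\partial(\nu,\nu')=\infty$ if some component contains two rays of the same diagram, and $\partial(\nu,\nu')=d(\lambda)-\#\{\text{circles}\}$ otherwise.

\begin{theorem}\label{thm:sub}
We have $\nu'\preceq\nu$ if and only if $a(\nu')-a(\nu)=\partial(\nu,\nu')$.
\end{theorem}

These four theorems are proved in \S\ref{sec:trans}.

\begin{corollary}
Let $d=d(\lambda)$.
\begin{enumerate}[\rm (a)]
\item All $\rR^i\Gamma(\Delta_\lambda)$ vanish if and only if $d<0$.
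\item If $d=0$ then exactly one of them is non-zero, and it is simple.
\item If $d\ge0$ then each of them has Loewy length at most $d+1$.
\item If $m\ge2$ and $n\ge1$ then the number of $i$ with $\rR^i\Gamma(\Delta_\lambda)\ne0$ is unbounded as $\lambda$ varies.
\end{enumerate}
\end{corollary}

\begin{proof}
If $d<0$ then no element of $\Lambda$ has the core of $\lambda$. If $d\ge0$, join the first $2d$ free vertices in consecutive pairs, with the dots dictated by $\lambda$. This gives $\nu\in\Lambda$ with $j_\nu(\lambda)<\infty$, and for $d=0$ it is the only one. Part (c) holds since $a$ takes values in $\{0,\dots,d\}$ and increases strictly along descending chains. For (d), take a core with $d=1$, number the free vertices from $0$, and put $\wedge$'s at $3,6,\dots,3N$, with $N$ even. The diagram whose cup joins $3u-1$ and $3u$ contributes in degree $3\binom{N+1}2-2N-u$, for $1\le u\le N$.
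\end{proof}

\subsection{Examples}

\begin{example}
Take $V=\bC^{2|2}$, so that the vertices are $0,\frac12,\frac32,\dots$. The partition $(2,2)$ is $\vee\wedge\wedge\vee\vee\cdots$. The cup can join $0$ and $\frac12$, or $\frac32$ and $\frac52$. So
\[
\rR^0\Gamma(\Delta_{(2,2)})=\det\otimes A,\qquad\rR^1\Gamma(\Delta_{(2,2)})=L_{\widehat{(2,1)}},
\]
and the other derived functors vanish. The partition $(1)$ is $\wedge\wedge\vee\vee\cdots$, and $\Gamma(\Delta_{(1)})$ is a non-split extension with submodule $L_{\hat\emptyset}=A$ and quotient $L_{\widehat{(1)}}$.
\end{example}

\begin{remark}\label{rmk:odd}
If $n=0$ or $m\le1$ then $d(\lambda)\le0$ for all $\lambda$. For $V=\bC^N$, the sequence $(-y_j)$ is the sequence $\lambda^\dagger+\rho$ of \cite[\S5.1]{SS}, and Theorem~\ref{thm:main} becomes the rule given there. The same holds for $m=0$ after transposing $\lambda$.

For $m=1$ and $0\in Y_\lambda$, the degree $j_\nu(\lambda)$ is a length in a Weyl group of type D. This conflicts with the case $N=2n+1$ of \cite[\S5.3]{SS}, which uses the type B rule. That statement predicts that all derived specializations of $\nabla_{(1^{n+1})}$, the transpose dual of $\Delta_{(n+1)}$, vanish. But they are the cohomology of $\Sym^{n+1}V\otimes A\to\Sym^nV\otimes A$, and the ranks of these two modules differ by $\binom{2n}{n+1}$, which is non-zero for $n\ge1$. The results recalled in \S\ref{ss:back} are not affected.
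\end{remark}

\section{Translation functors}\label{sec:trans}

\subsection{Preliminaries}

We use the following known result \cite[Theorem~A, \S1.7]{ES}; see also \cite{LS}. Consider the principal block of category $\mathcal O$ for $\mathfrak{so}(2r+1)$ and the parabolic with Levi $\mathfrak{gl}_r$. Encode a $\rho$-shifted highest weight by labeling each of $\frac12,\dots,r-\frac12$ with $\vee$ or $\wedge$, according as it occurs with a positive or negative sign, and label $0$ by the parity rule. Then the simple module $y$ occurs once in the generalized Verma module $x$ if $x$ orients $\ul y$, and otherwise does not occur.

\begin{proposition}\label{prop:dec}
The number $(P(\nu):M(\lambda))=[M(\lambda):L(\nu)]$ is $1$ if $\lambda$ orients $\ul\nu$, and $0$ otherwise. Hence $\dim\Hom(T_\nu,T_\mu)$ is the number of partitions orienting both $\ul\nu$ and $\ul\mu$.
\end{proposition}

\begin{proof}
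Let $E=\bC^r$, and consider the graded object $\bigwedge^\bullet(E\otimes X)\otimes\Cl(X)$ of $\cB$. For $V=\bC^N$ with $N$ even, it specializes to the spinor module of $(E\oplus\bC\oplus E^*)\otimes V$, which carries an action of
\[
\mathfrak{so}(2r+1)=\textstyle\bigwedge^2E^*\oplus E^*\oplus\mathfrak{gl}(E)\oplus E\oplus\bigwedge^2E .
\]
Up to sign, $E^*$ acts through the contractions generating $\fD$, and $E$ through their reflections in $\fU$. The action of $\mathfrak{gl}(E)$ is the usual one shifted by $-t/2$ times the trace. The commutation relations are identities among diagrams that are polynomial in $t$, so they hold for all $t$. Evaluating a $\cB$-module $M$ on this object therefore gives an exact functor
\[
M\mapsto M_E=\textstyle\bigoplus_s(E^{\otimes s}\otimes\mathrm{sgn}\otimes M([s]))_{S_s}
\]
to $\mathfrak{so}(2r+1)$-modules.

The module $M(\lambda)_E$ is generated by $\bS_{\lambda^\dagger}E$, which is killed by $E^*$. Counting upward diagrams shows that it has the character of $\bS_{\lambda^\dagger}E\otimes\Sym(E\oplus\bigwedge^2E)$. So it vanishes if $\lambda_1>r$, and otherwise it is the generalized Verma module with $\rho$-shifted highest weight $(y_r,\dots,y_1)$. In the latter case $L(\lambda)_E$ is simple. Indeed, a vector of degree $s>|\lambda|$ killed by $E^*$ would give a vector in $L(\lambda)([s])$ killed by all contractions, and this would generate a proper submodule. Thus, for large $r$, we can compute $[M(\lambda):L(\nu)]$ in category $\mathcal O$.

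Different cores give different central characters, so assume that the cores agree. Form a weight $\tilde\lambda$ in the principal block as follows: delete the $\circ$'s, replace each positive $\times$ by $\vee\wedge$, and replace a $\times$ at $0$ by a $\wedge$ in the first positive position. Form $\tilde\nu$ in the same way. These correspond to the longest elements in their cosets modulo the stabilizer of the singular dominant weight. Translation to a wall preserves the simple modules indexed by such elements and kills the others \cite[\S7.9]{Hu}. So the multiplicity we want is that of $\tilde\nu$ in $\tilde\lambda$.

Each inserted $\vee\wedge$ is a cup of $\ul{\tilde\nu}$, and $\tilde\lambda$ orients it. If $0\in Y_\nu$, the inserted $\wedge$ is joined to $0$, and $\tilde\lambda$ orients this cup exactly when $\lambda$ and $\nu$ lie in the same block. Erasing these cups leaves $\lambda$ and $\ul\nu$, up to a flip and up to undotted rays on the far right. The result follows.
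\end{proof}

It follows that $\cB$ and its module category decompose as direct sums over blocks. So does $\cC$, since $F$ is full and its image contains the projectives. A {\bf translation functor} is a composite of functors of the form $\mathrm{pr}_{B'}\circ\Theta\circ\mathrm{pr}_B$, where $B$ and $B'$ are unions of blocks. A translation functor $\theta$ has a two-sided adjoint $\theta^*$ of the same form. It also acts on $\cC$, with $V\otimes-$ in place of $\Theta$. It is exact and commutes with $F$ and $H^i$. In particular,
\begin{equation}\label{eq:adj}
\Hom(\theta^*P,H^i(M))=\Hom(P,H^i(\theta M)).
\end{equation}

Adding or removing a box moves one element of $Y_\lambda$ by $1$. So Lemma~\ref{lem:std}(b) gives the action of translation functors on standard modules, and Proposition~\ref{prop:dec} then gives their action on projectives. We record four cases. Let $p_1<p_2$ be the first two positive vertices.

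\smallskip
(a) {\bf Slides.} Exchange a core symbol with a free vertex at distance $1$. This gives a bijection $\lambda\mapsto\lambda'$ between two blocks, which preserves the sequence of free labels up to a flip. We have $\theta M(\lambda)=M(\lambda')$ and $\theta P(\nu)=P(\nu')$, and $\theta^*$ does the reverse. If $t$ is odd we may exchange a $\times$ at $0$ with the vertex $1$; the other slides are called {\bf positive}. Using slides, we can move the core to the right of any given number of free vertices.

\smallskip
(b) {\bf Caps.} Let $p$ and $p+1$ be positive free vertices, and let $\theta$ pass to the core with $\circ\times$ in these positions. (The same statements hold for $\times\circ$.) If $\lambda$ has equal labels at $p$ and $p+1$, then $\theta M(\lambda)=0$. Suppose $\lambda^+$ and $\lambda^-$ have $\vee\wedge$ and $\wedge\vee$ there, and agree at the other vertices. Then $\theta M(\lambda^\pm)=M(\bar\lambda)$, where the free labels of $\bar\lambda$ are the remaining ones, up to a flip. There is an exact sequence
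\begin{equation}\label{eq:cap}
0\to M(\lambda^-)\to\theta^*M(\bar\lambda)\to M(\lambda^+)\to0 .
\end{equation}
If $\nu$ has $\vee\wedge$ at $p,p+1$, then $\theta^*P(\bar\nu)=P(\nu)$ and $\theta P(\nu)=P(\bar\nu)^{\oplus2}$. Moreover $j_\nu(\lambda^\pm)=j_{\bar\nu}(\bar\lambda)$.

\smallskip
(c) {\bf The first wall.} Suppose $0$ and $p_1$ are free, and let $s\lambda$ be the result of changing both labels. If $t$ is even, let $\theta_s$ be the component of $\Theta$ preserving the core. If $t$ is odd, let $\theta_s=\theta_0^*\theta_0$, where $\theta_0$ passes to the core with $\times\circ$ at $0,1$. In both cases $\theta_s$ is self-adjoint and $\theta_sM(\lambda)$ has factors $M(\lambda)$ and $M(s\lambda)$. If $\nu$ has no cups then $\theta_sP(\nu)=P(s\nu)$, and $s\nu$ has one cup. If $\nu$ has $\wedge$ at $p_1$, then a cup joins $0$ and $p_1$, and $\theta_sP(\nu)=P(\nu)^{\oplus2}$.

\smallskip
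(d) {\bf Removing the cup at $0$.} Suppose $0,p_1,p_2$ are free. Put $\psi=\theta\theta_s$, where $\theta$ is the cap at $p_1,p_2$. Then $\psi M(\lambda)=M(\lambda')$, where $\lambda'$ has $\circ\times$ at $p_1,p_2$ and agrees with $\lambda$ at the other positive vertices. The {\bf type} of $\lambda$ records whether its labels at $0$ and $p_1$ are equal. The free labels of $\lambda'$ are obtained from those of $\lambda$ by deleting the first two, and then flipping if these two were different.

If $\nu$ has $\wedge$ at $p_1$, then $j_\nu(\lambda)=j_{\nu'}(\lambda')$ when $\lambda$ has the type of $\nu$, and $j_\nu(\lambda)=\infty$ otherwise. Hence
\[
\psi P(\nu)=P(\nu')^{\oplus2},\qquad\psi^*P(\nu')=P(\nu)\oplus P(\nu^\circ),
\]
where $\nu^\circ$ is the partition of the other type with $\wedge$ at $p_1$ and $(\nu^\circ)'=\nu'$.

\smallskip
Suppose $\nu$ has a cup, and slide its core far to the right. Then $\nu$ has a $\wedge$ at a positive vertex. The first such vertex is either $p_1$ or follows a positive $\vee$. So a cup can be removed by (d) or by (b). Both operations preserve $\kappa$.

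\begin{lemma}\label{lem:cell}
If $\kappa(\mu)\ge\kappa(\nu)$ then $T_\mu$ is a summand of $\Theta^rT_\nu$ for some $r$.
\end{lemma}

\begin{proof}
The relation in the conclusion is transitive, and it holds in both directions for slides and for the removal of a cup. So we may assume that $\mu$ and $\nu$ have no cups and that $0$ is free. They are then determined by their cores. Creating a cup from $\circ\times$ and removing it with the other cap replaces $\circ\times$ by $\times\circ$; call this an {\bf interchange}. Slides and interchanges connect all cores with the same number of $\circ$'s. Finally, $\theta_sP(\nu)=P(s\nu)$ increases $\kappa$ by one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:proj}}

Let $\nu$ have $k$ symbols $\circ$ and $n$ symbols $\times$ at positive vertices, and $\vee$ elsewhere. It is a hook partition and $P(\nu)=M(\nu)$, so $F(T_\nu)=H^0_\nu$ is non-zero by Lemma~\ref{lem:top}. By Lemma~\ref{lem:cell}, $F(T_\mu)\ne0$ whenever $\kappa(\mu)\le k$.

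Next let $\nu$ have $k+1$ symbols $\circ$ and $n+1$ symbols $\times$, far from each other and from $0$, and $\vee$ elsewhere. Suppose $F(T_\nu)\ne0$. The degrees of $F(T_\nu)\otimes_AS$ are bounded above, so it contains a non-zero highest weight module $U$. There are $2(k+n+2)$ slides $\nu\mapsto\nu'$. For each of them, $T_\nu$ is a summand of $\Theta T_{\nu'}$, so there is a non-zero map $V\otimes U\to F(T_{\nu'})\otimes_AS$. Hence $c_{\nu'}$ is an eigenvalue of the Casimir element on $V\otimes U$. By Lemma~\ref{lem:std}(c), a slide between $p$ and $p+1$ changes $c_\nu$ by $\pm(2p+1)$, so these eigenvalues are distinct. But $V\otimes U$ has a filtration by $m+2n\le2k+2n+1$ highest weight modules, a contradiction. By Lemma~\ref{lem:cell}, $F(T_\mu)=0$ whenever $\kappa(\mu)>k$.

It follows that $\kappa(\mu)\ge\kappa(\nu)$ whenever $T_\mu$ is a summand of $\Theta T_\nu$. To see this, apply what we have just proved to the superspace with the same $t$ and with $k=\kappa(\mu)$.

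Some $F(T_\mu)$ is a non-zero projective, and $V\otimes-$ preserves projectives. So $P_\nu$ is projective for all $\nu\in\Lambda$, by Lemma~\ref{lem:cell}. Conversely, fix $\nu\in\Lambda$ and let $L$ be simple. By Lemma~\ref{lem:gen}, the rational $G$-module $\Hom_A(P_\nu,L)$ is non-zero. It receives a non-zero map from a projective, and hence from some $V^{\otimes r}$. So $L$ is a quotient of $V^{\otimes r}\otimes P_\nu$, all of whose indecomposable summands are of the form $P_\mu$ with $\mu\in\Lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Put $f_\nu(\lambda)=\sum_iq^i\dim\Hom(P_\nu,H^i_\lambda)$. We must show that $f_\nu(\lambda)=q^{j_\nu(\lambda)}$, where $q^\infty=0$. We may assume that $\lambda$ and $\nu$ lie in the same block. Both sides are invariant under slides, by \eqref{eq:adj}, so we may also assume that the core is far to the right. We use induction on the number of cups of $\nu$.

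Suppose $\nu$ has no cups, so that all its free labels are $\vee$. Then $H^\bullet_\nu=P_\nu$ and $\End(P_\nu)=\bC$, so $f_\nu(\nu)=1$. Let $\lambda\ne\nu$, and consider its first positive $\wedge$. If this is at $p_1$, put $\mu=s\lambda$ and $\vartheta=\theta_s$. Otherwise write $\lambda=\lambda^+$ as in (b), and put $\mu=\lambda^-$ and $\vartheta=\theta^*\theta$. In both cases $j_\nu(\mu)=j_\nu(\lambda)-1$, and we have an exact sequence
\[
0\to M(\mu)\to\vartheta M(\lambda)\to M(\lambda)\to0 .
\]
Also $\vartheta P_\nu=0$: in the first case $\kappa(s\nu)=k+1$, and in the second $\theta P(\nu)=0$. The long exact sequence and \eqref{eq:adj} give $f_\nu(\lambda)=qf_\nu(\mu)$. Induction on $j_\nu(\lambda)$ finishes this case.

Suppose $\nu$ has $\vee\wedge$ at two adjacent positive vertices. Then $P_\nu=\theta^*P_{\bar\nu}$. By \eqref{eq:adj}, $f_\nu(\lambda)$ vanishes if $\lambda$ has equal labels there, and equals $f_{\bar\nu}(\bar\lambda)$ otherwise. This is what we need.

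Finally, suppose $\nu$ has $\wedge$ at $p_1$. By (d) and induction,
\begin{equation}\label{eq:sum}
f_\nu(\lambda)+f_{\nu^\circ}(\lambda)=q^{j_{\nu'}(\lambda')}.
\end{equation}
As $\nu$ and $\nu^\circ$ play symmetric roles, it suffices to show that $f_\nu(\lambda)=0$ when the types of $\lambda$ and $\nu$ differ. By \eqref{eq:sum}, $f_\nu(\lambda)$ is zero or a power of $q$. So it suffices to show that its value $e(\lambda)$ at $q=-1$ vanishes.

Euler characteristics are additive and $\theta_sP_\nu=P_\nu^{\oplus2}$. Thus $e(\lambda)+e(s\lambda)=2e(\lambda)$, that is, $e(s\lambda)=e(\lambda)$. If there is a counterexample, we may therefore choose one with $\wedge$ at $p_1$, and of minimal size among these. Every partition orienting $\ul\lambda$ has the type of $\lambda$. These partitions come in pairs $\{\mu,s\mu\}$, where $\mu$ has $\wedge$ at $p_1$, and $\mu=\lambda$ or $|\mu|<|\lambda|$. By minimality and Proposition~\ref{prop:dec},
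\[
2e(\lambda)=\sum_{\mu\text{ orients }\ul\lambda}e(\mu)=\dim\Hom(P_\nu,F(T_\lambda)).
\]
The last space is a quotient of $\Hom(T_\nu,T_\lambda)$, which vanishes because no partition orients both diagrams. So $e(\lambda)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:sub}}

Put $H=H^i_\lambda$. For a factor $L_\xi$ of $H$, let $\langle\xi\rangle$ be the image of a non-zero map $P_\xi\to H$. Then $\nu'\preceq\nu$ means that $L_{\nu'}$ occurs in $\langle\nu\rangle$. Put
\[
\sigma=\partial(\nu,\nu')-a(\nu')+a(\nu).
\]
We show by induction on $d(\lambda)$ that $\sigma\ge0$, with equality exactly when $\nu'\preceq\nu$. Slides affect neither $\sigma$ nor $\preceq$.

Call an element of $\Lambda$ {\bf basic} if it has no undotted cup with two positive ends. Its cups then join the first free vertices in consecutive pairs. If $\nu$ and $\nu'$ are both basic, their dots are determined by $\lambda$, so $\nu=\nu'$ and $\sigma=0$. Otherwise, after sliding, one of them has an undotted cup at adjacent positive vertices $p,p+1$. Let $\theta$ be the cap there. Then $\lambda$ is $\lambda^+$ or $\lambda^-$, and $\theta H=H^i_{\bar\lambda}$. Put $b=0$ if $\lambda=\lambda^+$ and $b=1$ if $\lambda=\lambda^-$.

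A factor $L_\xi$ of $H$ is of one of three kinds.
\begin{enumerate}[\rm (i)]
\item A cup joins $p$ and $p+1$. Then $P_\xi=\theta^*P_{\bar\xi}$ and $\theta P_\xi=P_{\bar\xi}^{\oplus2}$, and $a(\xi)-a(\bar\xi)=1-b$.
\item Both vertices carry rays. Then $\theta P(\xi)$ is zero or is an indecomposable projective with $\kappa=k+1$, so $\theta P_\xi=0$.
\item Neither holds. Join the two arcs at $p$ and $p+1$ into one arc, adding their dots modulo $2$. Up to a flip, this gives a cup diagram $\ul{\bar\xi}$. Its orientations correspond to those of $\ul\xi$ with opposite labels at $p$ and $p+1$, so $\theta P_\xi=P_{\bar\xi}$. Moreover $a(\xi)-a(\bar\xi)=b$.
\end{enumerate}
There are three cases to check for the last equality. If $p$ is a right end and $p+1$ is not, then we lose the right end $p$, which is labeled $\wedge$ exactly when $b=1$. If neither is a right end, then $p+1$ begins an undotted cup; we lose its right end, which has the same label as $p$. If both are right ends, we lose both and gain the left end of the undotted cup ending at $p$; the net loss is $1-(1-b)$.

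Let $\eta\colon H\to\theta^*\theta H$ and $\epsilon\colon\theta^*\theta H\to H$ be the unit and counit. We claim that, for $\xi$ of the third kind, the following holds after applying $\Hom(P_\xi,-)$:
\begin{equation}\label{eq:unit}
\begin{aligned}
b=0&:\quad\eta\text{ is an isomorphism and }\epsilon=0,\\
b=1&:\quad\epsilon\text{ is an isomorphism and }\eta=0 .
\end{aligned}
\end{equation}
Indeed, \eqref{eq:cap} gives a triangle $C_{\lambda^+}\to\theta^*C_{\bar\lambda}\to C_{\lambda^-}$ in the homotopy category of $\cB$. By adjunction, the morphisms between $C_{\lambda^\pm}$ and $\theta^*C_{\bar\lambda}$ form a one-dimensional space in each direction. So the two arrows are a unit and a counit, up to scalars. Only one of $j_\xi(\lambda^\pm)$ is finite, and so Theorem~\ref{thm:main} gives the two isomorphisms. The composite of the unit and counit is a scalar on $C_\lambda$. This scalar is zero, as otherwise $M(\lambda)$ would be a proper summand of $\theta^*M(\bar\lambda)$, which is a quotient of $P(\lambda^+)$. This proves \eqref{eq:unit}. It also shows that $L_{\bar\xi}$ occurs in $\theta H$.

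Suppose $\nu'$ is of the first kind. Then $L_{\nu'}$ occurs in $\langle\nu\rangle$ exactly when $L_{\bar\nu'}$ occurs in $\theta\langle\nu\rangle$, which is the image of $\theta P_\nu\to\theta H$. If $\nu$ is of the first kind, this image is $\langle\bar\nu\rangle$. If $\nu$ is of the second kind, it is zero. If $\nu$ is of the third kind, the map is adjoint to the composite of $P_\nu\to H$ with $\eta$. So its image is $\langle\bar\nu\rangle$ if $b=0$, and zero if $b=1$.

Suppose instead that $\nu$ is of the first kind and $\nu'$ is not. Then $\langle\nu\rangle=\epsilon(\theta^*\langle\bar\nu\rangle)$, and
\[
\Hom(P_{\nu'},\theta^*\langle\bar\nu\rangle)=\Hom(\theta P_{\nu'},\langle\bar\nu\rangle).
\]
This vanishes if $\nu'$ is of the second kind. If $\nu'$ is of the third kind, then \eqref{eq:unit} shows that $\nu'\preceq\nu$ exactly when $b=1$ and $\bar\nu'\preceq\bar\nu$.

Passing to $\bar\nu$ and $\bar\nu'$ removes a circle from the glued diagram if both are of the first kind. If one is of the third kind, it just straightens a component. Writing $\bar\sigma$ for the invariant of the new pair, we obtain the following table.
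\[
\begin{array}{c|c|c|c}
\nu'&\nu&\sigma&\nu'\preceq\nu\text{ if and only if}\\\hline
\text{(i)}&\text{(i)}&\bar\sigma&\bar\nu'\preceq\bar\nu\\
\text{(i)}&\text{(iii)}&\bar\sigma+2b&\bar\nu'\preceq\bar\nu\text{ and }b=0\\
\text{(iii)}&\text{(i)}&\bar\sigma+2(1-b)&\bar\nu'\preceq\bar\nu\text{ and }b=1
\end{array}
\]
If one of the two is of the second kind, then $\sigma=\infty$ and $\nu'\not\preceq\nu$. This completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:hw}}

(a) By Lemma~\ref{lem:top}, exactly one composition factor $N_\mu$ of $H^0_\mu$ reaches degree $|\mu|$, and its top piece is $\bS_\mu W\otimes\bC_\delta$. We show that $N_\mu=L_{\hat\mu}$, by induction on the number of positive $\wedge$'s of $\mu$. If there are none, then $\hat\mu$ is the only $\nu\in\Lambda$ with $j_\nu(\mu)<\infty$, and we are done by Theorem~\ref{thm:main}.

Let $\theta$ be a positive slide or a cap with $\theta M(\mu)=M(\mu')$, where $\mu'$ is a hook partition with one more box than $\mu$. Then $N_{\mu'}$ occurs in $\theta H^0_\mu$. Since $V\otimes-$ raises degrees by at most one, it occurs in $\theta N_\mu$. So if $N_{\mu'}=L_\xi$, then $N_\mu$ is a quotient of $\theta^*P_\xi$.

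Positive slides permute the indecomposable projectives and commute with $\mu\mapsto\hat\mu$. Each of them adds a box in one of its two directions. So the assertion is invariant under positive slides, and we may assume that $\mu$ has $\wedge\vee$ at adjacent positive vertices. The cap there adds a box, and gives a hook partition $\bar\mu$ with one fewer positive $\wedge$. By induction, $N_\mu$ is a quotient of $\theta^*P_{\hat{\bar\mu}}=P_{\hat\mu}$.

(b) Write $\det\otimes P_\nu=P_{\pi(\nu)}$. We first show that the involution $\pi$ preserves cores. For a positive vertex $p$, let $E_p$ and $F_p$ be the summands of $V\otimes-$ that shift the generalized Casimir eigenvalue by $2p+1$ and $-(2p+1)$. They commute with twisting by $\det$. By Lemma~\ref{lem:std}, $E_p$ moves an element of $Y_\lambda$ from $\pm(p+1)$ to $\pm p$, and $F_p$ does the reverse. So their commutator acts on the class of $M(\nu)$, and hence on that of $P_\nu$, by the scalar
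\[
|Y_\nu\cap\{\pm p\}|-|Y_\nu\cap\{\pm(p+1)\}| .
\]
These scalars determine the core. Thus $\pi$ preserves cores, and twisting commutes with the translation functors defined by cores.

If $\nu$ is not basic then, after positive slides, $P_\nu=\theta^*P_{\bar\nu}$ and $P_{\nu^*}=\theta^*P_{\bar\nu^*}$ for a cap $\theta$. Hence $\pi$ preserves the set of basic partitions with a given core, and by induction it suffices to prove $\pi(\nu)=\nu^*$ for basic $\nu$. There is one basic partition if $d=0$ and $0$ is free. In all other cases there is a pair $\{\nu,\nu^*\}$, and we must show that $\pi$ swaps it.

Each of the following functors takes the two projectives of one such pair to non-zero multiples of the two projectives of another:
\begin{itemize}
\item positive slides and interchanges;
\item $\psi$, when $d\ge2$;
\item for $t$ odd and $d\ge1$, the slide that removes a $\times$ from $0$, and the functor $\theta_0$ of (c).
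\end{itemize}
These connect all pairs. So $\pi$ swaps either every pair or none.

If there are any pairs then $m,n>0$, and $\hat\emptyset$ belongs to one. We have $L_{\hat\emptyset}=A$ and $\Hom(\det\otimes A,A)=\Hom_G(\det,\bigwedge^\bullet V)$. The only line in $\bigwedge^\bullet V$ on which $\mathbf O(m)\times\mathbf{Sp}(2n)$ acts by $\det$ is $\bigwedge^mV_0$, and it is not killed by the odd part of $\fg$. So $\det\otimes A\not\cong A$, and $\pi$ swaps every pair. \qed

\end{document}
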